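# A short proof of the bootstrap percolation threshold on preferential attachment graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdullah and Fountoulakis proved that bootstrap percolation on the preferential attachment graph with $t$ vertices has a phase transition at $t^{1-\gamma}$ random seeds, where $\gamma=m/(2m+\delta)$. We give a short, self-contained proof of their supercritical, subcritical and critical theorems. Their enumeration of witness structures is replaced by one application of Markov's inequality per round. The proof also gives a smaller bound on the number of rounds. A brief supplement removes their logarithmic gap for activation threshold $r=2$.

## 1. Introduction

### The model

Fix integers $m\ge1$ and $r\ge2$ and a real number $\delta>-m$. Put
$$\alpha=1+\frac{\delta}{m},\qquad \gamma=\frac1{1+\alpha}=\frac m{2m+\delta}\in(0,1).$$
*Points* $n=1,2,\dots$ successively choose targets $h(n)\in[n]=\{1,\dots,n\}$. Point $n$ chooses $j$ with probability proportional to
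$$w_j(n)=\alpha+\#\{i<n:h(i)=j\}.$$
Point $n$ belongs to *vertex* $\lceil n/m\rceil$. The multigraph $\mathrm{PA}_t(m,\delta)$ on $[t]$ has, for each $n\le mt$, an edge with *tail* $\lceil n/m\rceil$ and *head* $\lceil h(n)/m\rceil$. This is the model of [1], with its loops and multiple edges.

Each vertex belongs to the seed set $I_0$ independently with probability $p=a/t$, where $a=a(t)>0$. The set $I_{s+1}$ consists of $I_s$ and all vertices joined to $I_s$ by at least $r$ edges, in either direction. The final infected set is $I_\infty=\bigcup_s I_s$. We write
$$\lambda=a/t^{1-\gamma},\qquad\text{so that}\qquad p=\lambda t^{-\gamma}.$$
"Whp" means with probability tending to $1$ as $t\to\infty$.

### Previous results

For a closely related model, Ebrahimi, Gao, Ghasemiesfeh and Schoenebeck [3] proved complete infection when $\lambda\gg\log t$. They also found a polynomial range of $a$ in which nothing spreads. The best results known to me are the following, and I know of no proof other than the original one.

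**Theorem** (Abdullah and Fountoulakis [1, Theorems 1–3]).

1. If $r<m$ and $\lambda\to\infty$, then whp $I_\infty=[t]$.
2. Let $r\le m$ and $\lambda\to0$.
   - If $r\gamma>1$, then whp $I_\infty=I_0$.
   - If $r\ge3$, then $|I_\infty|/|I_0|\to1$ in probability, and whp the process stops within $\lfloor1/\gamma\rfloor$ rounds.
   - If $r=2$ and $\lambda=1/\log t$, the same holds with $\lfloor1/\gamma\rfloor+1$ rounds.
3. Let $r\ge3$, and let $\lambda,\eta>0$ be constants.
   - If $r\le m$, then with probability bounded away from $0$, the process stops within $\lfloor1/\gamma\rfloor$ rounds and $|I_\infty|/|I_0|<1+\eta$.
   - If $r<m$, then $I_\infty=[t]$ with probability bounded away from $0$.

### What is new

The main contribution is a much simpler proof. It yields the following stronger statement. Put
$$R=\left\lfloor\frac{1-\gamma}{(r-1)\gamma}\right\rfloor,$$
and call the outbreak *small* if $|I_\infty\setminus I_0|\le a/\log t$.

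**Theorem 1.**

**(a)** Let $r<m$. The probability that $I_\infty=[t]$ tends to $1$ if $\lambda\to\infty$, and has positive lower limit if $\lambda$ is constant.

**(b)** Let $r\ge3$ or $r\gamma>1$. The probability that the outbreak is small and $I_\infty=I_R$ tends to $1$ if $\lambda\to0$, and has positive lower limit if $\lambda$ is constant.

**(c)** Let $r=2$ and $\gamma\le1/2$. If $\lambda\sqrt{\log t}\to0$, then whp the outbreak is small and $I_\infty=I_R$.

**(d)** Let $r=2$ and $\gamma\le1/2$. The probability that the outbreak is small tends to $1$ if $\lambda\to0$, and has positive lower limit if $\lambda$ is constant.

Parts (a)–(c) contain the whole theorem of [1]. Indeed, $R\le\lfloor1/\gamma\rfloor-1$, and $R=0$ exactly when $r\gamma>1$. If $a<\log t$, a small outbreak has $I_\infty=I_0$. If $a\ge\log t$, then $|I_0|\ge a/2$ whp by Chebyshev's inequality, and a small outbreak then has $|I_\infty|\le(1+2/\log t)|I_0|$.

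Part (d) is an addition. The final section of [1] asks whether the threshold is as sharp for $r=2$ as for $r\ge3$. Part (d) shows that it is, as regards the final size. It makes no claim about the number of rounds.

### The method

The proof in [1] uses concentration of degree sums, explicit urn estimates, correlation inequalities and an induction over oriented witness trees. It then needs a surgery that reduces witness structures with cycles to trees. We use none of these.

In outline, the seeds send about $\lambda v^{-\gamma}$ edges to vertex $v$. Suppose the vertices infected in round $s$ send it at most $\varepsilon v^{-c}$ edges in expectation. To be infected in the next round, $v$ needs one of these edges and $r-1$ others. This has probability $O(\varepsilon^rv^{-c-(r-1)\gamma})$. Markov's inequality, applied to one weighted sum, then recovers the hypothesis for round $s+1$ with a larger $c$. After $R$ rounds the infection probabilities are summable in $v$, and the process stops. No subgraphs are counted, so cycles and parallel edges need no special treatment.

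Several ingredients are known.

- The urn representation in Section 2 is due to Berger, Borgs, Chayes and Saberi [2]; see [5, 7] for variants. We prove the version we need.
- Revealing edges as the infection reaches them is standard; see Janson, Łuczak, Turova and Vallier [6]. Fountoulakis, Kang, Koch and Makai [4] track the total infected weight in Chung–Lu graphs.
- Part (a) follows the plan of [1, 3], which is to infect the oldest vertices first.

The new step is to change the weight from round to round, using inequality (5) below. Otherwise we use only textbook probability.

## 2. Making the edges independent

**Lemma 2.** There are positive random variables $\psi=(\psi_j)_{j\ge1}$, not depending on $t$, such that the following holds for almost every $\psi$. Given $\psi$, the choices $h(n)$ are independent, and
$$\mathbb P(h(n)=j\mid\psi)\asymp\psi_j\,(j/n)^{1-\gamma}\qquad\text{uniformly in }j\le n. \tag{1}$$
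For $u\ne v$, let $\kappa(u,v)$ be the expected number of edges joining $u$ and $v$, given $\psi$. There are numbers $\xi_v\ge1$, determined by $\psi$, such that
$$\kappa(u,v)\le\xi_u\xi_v\,u^{-\gamma}v^{\gamma-1}\qquad(u<v), \tag{2}$$
$$\sum_{v\le n}\xi_v^q=O(n)\qquad\text{for each fixed integer }q\ge1. \tag{3}$$
The implied constants may depend on $\psi$.

*Proof.* For each $j\ge2$, take an independent Pólya urn with initial weight $\alpha$ for "stop" and $(j-1)(1+\alpha)$ for "pass". Each draw adds $1$ to the weight of its outcome. Urn $1$ always says "stop". Point $n$ draws from urns $n,n-1,\dots$ in turn, and $h(n)$ is the first urn to say "stop".

When point $n$ begins, urn $j\le n$ has stop weight $w_j(n)$ and pass weight $\sum_{i<j}w_i(n)$. The probability of stopping at $j$ therefore telescopes to $w_j(n)/\sum_{i\le n}w_i(n)$. So this procedure generates our model.

Pólya's theorem says that the draws from urn $j$ are independent coin tosses, conditionally on a stop probability $\psi_j\sim\mathrm{Beta}(\alpha,(j-1)(1+\alpha))$. The $\psi_j$ are independent. Put $\psi_1=1$. Given $\psi$, each point uses fresh coins, so the $h(n)$ are independent, with
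$$\mathbb P(h(n)=j\mid\psi)=\psi_j\prod_{j<i\le n}(1-\psi_i).$$

The moments of the Beta distribution satisfy
$$\mathbb E\psi_j=\frac{1-\gamma}{j}+O(j^{-2}),\qquad \mathbb E\psi_j^q=O_q(j^{-q}).$$
Hence $\sum\psi_j^2$ converges almost surely. So does $\sum(\psi_j-\mathbb E\psi_j)$, whose terms are independent and centred with summable variances. Consequently, almost surely,
$$\sum_{i=2}^n\log(1-\psi_i)=-(1-\gamma)\log n+O(1),$$
which proves (1).

Let $\zeta_u$ be the sum of $j\psi_j$ over the $m$ points $j$ of vertex $u$. If $j$ belongs to $u$ and $n$ belongs to $v$, then $j\ge u$ and $n\ge v$. So (1) gives $\kappa(u,v)\le C(\psi)\zeta_u u^{-\gamma}v^{\gamma-1}$ for $u<v$. The $\zeta_u$ are independent, and each of their moments is bounded uniformly in $u$. Kolmogorov's strong law gives $\sum_{u\le n}\zeta_u^q=O(n)$ almost surely. Take $\xi_u=1+C(\psi)\zeta_u$. ∎

By (3) and partial summation, for fixed $\eta>0$, $c\ge0$ and $q\ge1$,
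$$\xi_v=O(v^\eta),\qquad \sum_{v\le t}\xi_v^qv^{-c}=O\Big(\sum_{v\le t}v^{-c}\Big). \tag{4}$$
Thus the factors $\xi_v$ do not affect the order of any sum below.

Put $\kappa(v,v)=0$ and $\kappa(A,v)=\sum_{u\in A}\kappa(u,v)$. Our key inequality is that **for every $c$ with $\gamma\le c\le1-\gamma$,**
$$\kappa(A,v)\le W_c(A)\,\xi_vv^{-c},\qquad\text{where}\quad W_c(A)=\sum_{u\in A}\xi_uu^{c-1}. \tag{5}$$
To check it, divide the bound in (2) by $\xi_u\xi_vu^{c-1}v^{-c}$. The quotient is $(u/v)^{1-\gamma-c}\le1$ if $u<v$, and $(v/u)^{c-\gamma}\le1$ if $v<u$.

Every assertion of Theorem 1 says that the lower limit of a probability equals $1$ or is positive. By Fatou's lemma, it suffices to prove such an assertion conditionally on $\psi$, for almost every $\psi$. The same applies to conditioning on the whole sequence $h$.

## 3. Complete infection: proof of (a)

Almost surely, the sequence $h$ has the following two properties.

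*Only finitely many vertices have two or more loops.* When a point of $v$ chooses, the points of $v$ have total weight at most $m(\alpha+1)$, out of a total of at least $\alpha v$. So $v$ has two or more loops with probability $O(v^{-2})$, and the Borel–Cantelli lemma applies.

*Each fixed vertex $v$ has $\Omega(t^\gamma)$ distinct neighbours in $[t]$.* Given $\psi$, the events $\{h(mu)=mv\}$ for $u>v$ are independent. By (1), their probabilities have order $u^{\gamma-1}$. By the strong law for independent events, the number that occur with $u\le t$ is asymptotic to its mean, which has order $t^\gamma$.

Fix such an $h$. Choose $k$ so that no vertex beyond $k$ has more than one loop. Each $v>k$ then has at least $m-1\ge r$ edges to $[v-1]$. If $[k]$ becomes infected, induction on $v$ shows that every vertex does.

For some $c>0$ and all large $t$, we can greedily give the vertices of $[k]$ disjoint sets of $\lfloor ct^\gamma\rfloor$ neighbours each. Hence
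$$\mathbb P(I_\infty=[t]\mid h)\ge\mathbb P\big(\mathrm{Bin}(\lfloor ct^\gamma\rfloor,\lambda t^{-\gamma})\ge r\big)^k.$$
The right side tends to $1$ if $\lambda\to\infty$. For constant $\lambda$, it tends to $\mathbb P(\mathrm{Poisson}(c\lambda)\ge r)^k>0$. ∎

## 4. Containing the infection from a fixed seed set

In this section $I_0$ is deterministic. The graph is any random multigraph on $[t]$ whose edges have fixed tails and independent heads. We assume that its expected edge counts $\kappa$ satisfy (2), for a fixed sequence $\xi_v\ge1$ satisfying (3).

Call $b$ *admissible* if
$$\gamma/2<b\le\gamma\qquad\text{and}\qquad b+(R+1)(r-1)b>1.$$
By the definition of $R$, the value $b=\gamma$ is admissible, and so is every slightly smaller value. Below, constants $C$ and terms $o(1)$ depend only on $r,\gamma,b$ and $\xi$.

**Proposition 3.** Let $b$ be admissible and $0<\varepsilon\le1$. Suppose that
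$$\kappa(I_0,v)\le\varepsilon\,\xi_vv^{-b}\qquad\text{for all }v\in[t]. \tag{6}$$
Then the event
$$I_\infty=I_R\qquad\text{and}\qquad|I_\infty\setminus I_0|\le\varepsilon^2t^{1-\gamma}/\log t \tag{7}$$
fails with probability at most

- $C\varepsilon+o(1)$, if $r\ge3$ or $R=0$;
- $C\varepsilon+C\varepsilon^2\log t+o(1)$, if $r=2$ and $b=\gamma$.

We reveal the graph round by round. Put $I_{-1}=\emptyset$ and $N_s=I_s\setminus I_{s-1}$. Let $\mathcal F_s$ be the information obtained by successively revealing all edges that meet $N_0,\dots,N_{s-1}$, with their heads. It determines $I_0,\dots,I_s$.

For $v\notin I_s$, let $X_s(v)$ be the number of edges joining $v$ to $N_s$. For $v\in I_s$, put $X_s(v)=0$. Then $X_s(v)$ is determined by $\mathcal F_{s+1}$.

**Lemma 4.** Condition on $\mathcal F_s$, and suppose that $\kappa(I_{s-1},u)\le1/2$ for all $u$. Then $X_s(v)$ is a sum of independent indicators, with mean at most $2\kappa(N_s,v)$.

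*Proof.* An outcome of $\mathcal F_s$ specifies the heads of the revealed edges. About each other edge, it says exactly that the head avoids the known set $I_{s-1}$. These are separate conditions on separate edges, so the unrevealed heads remain independent.

An unrevealed edge has its tail $u$ outside $I_{s-1}$. The condition on its head has probability at least $1-\kappa(I_{s-1},u)\ge1/2$. So the probability of each possible head at most doubles. Finally, all edges counted by $X_s(v)$ are unrevealed. ∎

*Proof of Proposition 3.* By (4), we may assume that $R\varepsilon\xi_vv^{-b}\le1/2$ for all $v$. Otherwise $\varepsilon$ is bounded below, and the claim is trivial for large $C$.

**The exponents.** By admissibility, we can choose $\theta<(r-1)b$ with $b+\theta\ge\gamma$ and $b+(R+1)\theta>1$. Put
$$b_0=b,\qquad b_s=\min\{b+s\theta,\,1-\gamma\}\quad(1\le s\le R).$$
If $R\ge1$, then $\gamma\le1/r\le1/2$. Hence, for $1\le s\le R$,
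$$\gamma\le b_s\le1-\gamma\qquad\text{and}\qquad b_s-b_{s-1}\le\theta.$$

For $0\le s\le R$, let $G_s\in\mathcal F_s$ be the event that $W_{b_i}(N_i)\le\varepsilon$ for all $1\le i\le s$. In particular, $G_0$ always holds. On $G_s$, (5) and (6) give
$$\kappa(N_i,v)\le\varepsilon\xi_vv^{-b_i}\le\varepsilon\xi_vv^{-b}\qquad(0\le i\le s,\ v\in[t]).$$
Summing over $i<s$ shows that the hypothesis of Lemma 4 holds on $G_s$.

**One round.** A sum of independent indicators with mean $\mu$ is at least $n$ with probability at most $\mu^n$, by the union bound. So on $G_i$, for each integer $n\ge0$,
$$\mathbb P(X_i(v)\ge n\mid\mathcal F_i)\le(2\varepsilon\xi_vv^{-b_i})^n.$$

If $v\in N_{s+1}$, then $v$ has at least $r$ edges to $I_s$, but fewer than $r$ to $I_{s-1}$. Thus there are integers $n_0,\dots,n_s\ge0$ with sum $r$ and $n_s\ge1$, such that $X_i(v)\ge n_i$ for every $i\le s$. There are boundedly many such tuples. For each one, condition successively on $\mathcal F_s,\dots,\mathcal F_0$ and use $b_i\ge b$. This gives
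$$\mathbb P(v\in N_{s+1},\,G_s)\le C\varepsilon^r\xi_v^r\,v^{-b_s-(r-1)b}\qquad(0\le s\le R). \tag{8}$$
The rest of the proof sums (8) in three ways, using (4) each time.

**The weights stay small.** For $s<R$, Markov's inequality gives
$$\mathbb P(G_s\setminus G_{s+1})\le\frac1\varepsilon\sum_{v\le t}\xi_vv^{b_{s+1}-1}\,\mathbb P(v\in N_{s+1},G_s)\le C\varepsilon^{r-1}\sum_{v\le t}v^{-1+\theta-(r-1)b}\le C\varepsilon.$$
Hence $\mathbb P(G_R)\ge1-C\varepsilon$.

**Few vertices are infected.** The exponent $b_s+(r-1)b$ is at least $2b$, so
$$\mathbb E\big[|I_R\setminus I_0|\,\mathbf 1_{G_R}\big]\le C\varepsilon^2\sum_{v\le t}v^{-2b}=\varepsilon^2\cdot o(t^{1-\gamma}/\log t). \tag{9}$$
The last step uses $2b>\gamma$ and $\gamma<1$. By Markov's inequality, the probability that $G_R$ holds and $|I_R\setminus I_0|>\varepsilon^2t^{1-\gamma}/\log t$ is $o(1)$.

**The process stops.** We have
$$\mathbb P(N_{R+1}\ne\emptyset,\,G_R)\le C\varepsilon^2\sum_{v\le t}v^{-\sigma},\qquad\text{where }\sigma=b_R+(r-1)b.$$
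If $b_R=b+R\theta$, as is the case when $R=0$, then $\sigma>b+(R+1)\theta>1$. Otherwise $\sigma=1-\gamma+(r-1)b$. This exceeds $1$ if $r\ge3$, and equals $1$ if $r=2$ and $b=\gamma$.

So the sum is $O(1)$ in the first case of the proposition and $O(\log t)$ in the second. Since $N_{R+1}=\emptyset$ means $I_\infty=I_R$, the proof is complete. ∎

## 5. Random seeds: proof of (b) and (c)

Fix $\psi$ as in Lemma 2. All probabilities and constants in this section are conditional on it. For $u,v\in[t]$, (2) gives
$$\kappa(u,v)\le\xi_u\big(u^{\gamma-1}+u^{-\gamma}t^{2\gamma-1}\big)\,\xi_vv^{-\gamma}.$$
For $v<u$, the first term suffices. For $u<v\le t$, use $v^{2\gamma-1}\le u^{2\gamma-1}+t^{2\gamma-1}$. Summing over the seeds, we obtain for all $v\in[t]$
$$\kappa(I_0,v)\le Z\,\xi_vv^{-\gamma},\qquad\text{where}\quad Z=\sum_{u\in I_0}\xi_u\big(u^{\gamma-1}+u^{-\gamma}t^{2\gamma-1}\big). \tag{10}$$
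By (4), $\mathbb EZ=O(pt^\gamma)=O(\lambda)$. Note also that if $\varepsilon^2\le\lambda$, then (7) implies that the outbreak is small.

### The case $\lambda\to0$

For (b), take $\varepsilon=\sqrt\lambda$. For (c), take $\varepsilon=\sqrt\lambda\,(\log t)^{-1/4}$, so that $\varepsilon^2\log t=\lambda\sqrt{\log t}\to0$.

In both cases $\varepsilon\to0$, $\lambda/\varepsilon\to0$, and $\varepsilon^2\le\lambda$ for large $t$. By Markov's inequality, whp $Z\le\varepsilon$, and then (6) holds with $b=\gamma$. The seeds are independent of the graph, so we may condition on them. Proposition 3 now gives the result.

### The case of constant $\lambda$

Here $Z$ need not be small. We forbid edges from the seeds to the oldest few vertices, which costs only a constant factor in probability. After that, (6) holds with an exponent slightly below $\gamma$.

Fix an admissible $b<\gamma$. Let $C_0$ be the constant of Proposition 3 for the sequence $(2\xi_v)$. Choose the following constants in order, independently of $t$:

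- $\varepsilon\in(0,1]$ with $C_0\varepsilon\le1/4$ and $\varepsilon^2\le\lambda$;
- $L$ with $\mathbb P(Z>L)\le1/4$ for all $t$;
- $k$ with $Lk^{b-\gamma}\le\varepsilon$;
- $K\ge k$ with $\kappa([k],u)\le1/2$ for all $u>K$, which is possible by (2) and (4).

Since $p\to0$, for large $t$ the probability that $Z\le L$ and $I_0\cap[K]=\emptyset$ is at least $1/2$. Fix such a set $I_0$.

Let $D$ be the event that no edge joins $I_0$ to $[k]$. A head never exceeds its tail, so $D$ says that each edge with tail in $I_0$ has its head outside $[k]$. Each such edge violates this condition independently, with probability at most $1/2$. By (10), these probabilities sum to at most $M=L\sum_{v\le k}\xi_v$. Since $1-x\ge4^{-x}$ on $[0,1/2]$,
$$\mathbb P(D\mid I_0)\ge4^{-M}.$$

Given $D$, the heads are still independent, and the new expected edge counts satisfy $\kappa'\le2\kappa$. So (2) and (3) hold for $\kappa'$ and $(2\xi_v)$. Moreover, $\kappa'(I_0,v)=0$ for $v\le k$, while for $v>k$,
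$$\kappa'(I_0,v)\le2L\xi_vv^{-\gamma}\le\varepsilon\,(2\xi_v)\,v^{-b}.$$
By Proposition 3, (7) has conditional probability at least $3/4-o(1)$.

Altogether, (7) holds with probability at least $4^{-M-1}$ for all large $t$. This completes the proof of (b) and (c), and hence of the theorem of Abdullah and Fountoulakis. ∎

## 6. Supplement: proof of (d)

To bound the final size alone, we can use a single weight and a stopping time.

**Proposition 5.** In the setting of Section 4, let $r=2$ and $\gamma\le1/2$. Let $b$ be admissible, let $0<\varepsilon\le1$, and assume (6). Then
$$\mathbb P\big(|I_\infty\setminus I_0|>\varepsilon^2t^{1-\gamma}/\log t\big)\le C\varepsilon+o(1).$$

*Proof.* Put $x_v=2\varepsilon\xi_vv^{-b}$. As before, we may assume that $x_v\le1/2$ for all $v$. Let $\tau$ be the first $s$ with $W_\gamma(I_s\setminus I_0)>\varepsilon$, and put $\tau=t$ if there is none. Since $I_t=I_\infty$, this is a stopping time with $1\le\tau\le t$.

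For $s<\tau$, (5) and (6) give $\kappa(I_s,v)\le x_v$ for all $v$. So Lemma 4 applies at every such step.

Fix $v$ and put $z=1/x_v>1$. A sum $X$ of independent indicators with mean $\mu$ satisfies $\mathbb Ez^X\le e^{z\mu}$. Successive conditioning therefore gives
$$\mathbb E\prod_{s<\tau}z^{X_s(v)}e^{-2z\kappa(N_s,v)}\le1.$$
We always have $\sum_{s<\tau}\kappa(N_s,v)=\kappa(I_{\tau-1},v)\le x_v$. If $v\in I_\tau\setminus I_0$, then also $\sum_{s<\tau}X_s(v)\ge2$, so the product is at least $z^2e^{-2}$. Hence
$$\mathbb P(v\in I_\tau\setminus I_0)\le e^2x_v^2. \tag{11}$$

By (4), (11) and $2b>\gamma$,
$$\mathbb EW_\gamma(I_\tau\setminus I_0)\le C\varepsilon^2\sum_{v\le t}v^{\gamma-1-2b}\le C\varepsilon^2.$$
So $W_\gamma(I_\tau\setminus I_0)\le\varepsilon$ with probability at least $1-C\varepsilon$. On this event, $\tau=t$ and $I_\tau=I_\infty$.

Finally, (11) gives $\mathbb E|I_\tau\setminus I_0|\le C\varepsilon^2\sum_{v\le t}v^{-2b}$. The estimate in (9) and Markov's inequality finish the proof. ∎

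Part (d) follows from the proof of (b) in Section 5, with Proposition 5 in place of Proposition 3 and only the size bound retained in (7). ∎
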